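\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sh}{\mathcal S^\sharp}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\oF}{\overline F}

\begin{document}

\title{An exact functional equation for the standard twist of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Kaczorowski and Perelli showed that the standard twist of a function in the extended Selberg class satisfies an approximate functional equation of Hurwitz-Lerch type. We prove an exact one, valid on the whole plane, in which their finite sum becomes a Mellin-Barnes integral. We deduce that their error function is exponentially small when the sum is cut at a suitable place, and we find its order of growth on every vertical line in terms of that of the twist. The resulting bounds are best possible in every degree $d\geq2$. In particular, the decay they proved left of the critical strip persists inside it, for all functions of degree $d$, precisely when $d<3$.

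\section{Introduction}

{\bf 1.1. The problem.}
Let $F(s)=\sum a(n)n^{-s}$ be a function of degree $d>0$ in the extended Selberg class $\Sh$, and let $\alpha>0$. The standard twist
\[
F(s,\alpha)=\sum_{n=1}^\infty\frac{a(n)}{n^s}e(-\alpha n^{1/d}),\qquad e(x)=e^{2\pi ix},
\]
continues meromorphically to $\CC$. Its only possible poles are the points
\[
s_\ell^*=s_\ell-i\theta_F,\qquad s_\ell=\frac{d+1}{2d}-\frac\ell d\qquad(\ell=0,1,\dots),
\]
see \cite{KP05},\cite{KP16}. The notation is explained in Section 1.2.

Exact functional equations of Hurwitz-Lerch type are known for $F(s,\alpha)$ in degree 1, see \cite{Zag}, and for cusp forms of half-integral weight \cite{KP20}. For general $F$, the main result of Kaczorowski and Perelli \cite[Theorem 2]{KP21} is the approximate equation
\[
F(s,\alpha)=\sum_{\ell=0}^k d_\ell T_\ell(s)+R(1-s,\alpha)+H_k(s,\alpha).\tag{1.1}
\]
Here $T_\ell(s)$ is a $\Gamma$-factor times a generalized Dirichlet series in $1-s$, and $R$ comes from the pole of $F$. The error function satisfies, for some $\theta>0$,
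\[
H_k(s,\alpha)\ll|t|^{-\theta}\qquad\text{for }\ s_{k+1}\leq\si\leq s_k,\quad\si<0.\tag{1.2}
\]
Their proof gives at best $\theta=1/2-\ep$. For $\si\geq0$ they remark that bounds can be obtained in terms of the Lindel\"of function of $F$. They also show that $H_k$ vanishes for large $k$ only for very special $\gamma$-factors. We know of no later improvement of (1.1) or (1.2); for subsequent developments see \cite{KP22},\cite{KP26}. Two questions remain:

(i) is there an exact equation of the same type, valid for every $F$ and on the whole plane?

(ii) how large is $H_k(s,\alpha)$, for arbitrary $k$ and $\si$?

\noindent
Theorem 1 answers (i). Theorems 2, 3 and 4 answer (ii) for the class $\Sh$. For an individual $L$-function and $0<\si<1$, the order of $H_k$ is reduced to the Lindel\"of function of the twist, which we do not determine. Theorem 5 relates this remaining problem to the Lindel\"of Hypothesis.

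\medskip
{\bf 1.2. Definitions and notation.}
We follow \cite{KP21}. Put $s=\si+it$ and $\overline f(s)=\overline{f(\overline s)}$. A non-zero Dirichlet series $F$ belongs to $\Sh$ if it converges absolutely for $\si>1$, some $(s-1)^mF(s)$ is entire of finite order, and
\[
\gamma(s)F(s)=\omega\overline\gamma(1-s)\oF(1-s),\qquad\gamma(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j),
\]
with $|\omega|=1$, $Q,\lambda_j>0$ and $\Re\mu_j\geq0$. We set
\[
d=2\sum\lambda_j,\quad q=(2\pi)^dQ^2\prod\lambda_j^{2\lambda_j},\quad
\theta_F=\frac2d\sum\Im\mu_j,\quad\omega_F=\omega\prod\lambda_j^{-2i\Im\mu_j}.
\]
We assume $d>0$, so that $d\geq1$, see \cite{KP99}. Let $n_\alpha=qd^{-d}\alpha^d$, with $a(n_\alpha)=0$ unless $n_\alpha$ is an integer.

By the reflection formula, $F(s)=h_F(s)S_F(s)\oF(1-s)$, where
\begin{gather*}
h_F(s)=\frac{\omega Q^{1-2s}}{(2\pi)^r}\prod_{j=1}^r\Gamma(\lambda_j(1-s)+\overline\mu_j)\Gamma(1-\lambda_js-\mu_j),\\
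S_F(s)=\prod_{j=1}^r2\sin\pi(\lambda_js+\mu_j)=\sum_{j=-N}^Na_je^{i\pi d\omega_js},
\end{gather*}
with $-\frac12=\omega_{-N}<\dots<\omega_N=\frac12$ and $a_{\pm N}\neq0$. The function
\[
G(s)=S_F(s)\oF(1-s)=F(s)/h_F(s)
\]
is entire, because the two expressions have no common pole. Throughout,
\[
z=d(s_0^*-s),\qquad\tau=-\Im z=d(t+\theta_F),\qquad
A(s)=\frac{\omega_F}{\sqrt{2\pi}}\Big(\frac{q^{1/d}}{2\pi d}\Big)^{d(\frac12-s)},
\]
and $\Phi$ is defined by $h_F(s)=A(s)\Phi(z)$. The {\it structural coefficients} $d_\ell$ of \cite{KP21} are those of the asymptotic expansion
\[
\Phi(z)\sim\sum_{\ell\geq0}d_\ell\Gamma(z-\ell)\quad(z\to+\infty),\qquad d_0=d^{id\theta_F}.\tag{1.3}
\]

Let $\eta_{j,n}=e^{i\pi(\frac12-\omega_j)}(n_\alpha/n)^{1/d}$. For $u\in\CC$ and $\si<0$ put
\begin{gather*}
\oF_u(1-s,\alpha)=\sum_{j=-N}^Na_je^{i\pi d\omega_js}\sum_{n=1}^\infty\frac{\overline{a(n)}}{n^{1-s}}(1+\eta_{j,n})^{u-z},\tag{1.4}\\
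T_u(s)=A(s)\Gamma(z-u)\oF_u(1-s,\alpha).
\end{gather*}
Arguments are taken in $(-\pi,\pi]$, and {\it a power of $1+\eta$ is read as $0$ when $\eta=-1$}. For $u=0,1,\dots$ these are the functions of \cite{KP21}. By Lemma 2.2 below, $\oF_u(1-s,\alpha)$ is entire in $s$ and $u$.

The function $R(1-s,\alpha)$ is the residue of $F(s+w/d)\Gamma(w)(2\pi i\alpha)^{-w}$ at $w=d(1-s)$ for non-real $s$, continued meromorphically. It vanishes if $F$ is entire, and is always $\ll|t|^{d(1-\si)-1/2+\ep}$. We take (1.1) as the definition of $H_k(s,\alpha)$ for all $s$ and all $k\geq-1$. Thus $H_{-1}(s,\alpha)=F(s,\alpha)-R(1-s,\alpha)$.

Finally, let
\[
\mu^\pm(f;\si)=\limsup_{t\to\pm\infty}\frac{\log|f(\si+it)|}{\log|t|},\qquad
\mu_\alpha^\pm(\si)=\mu^\pm(H_{-1};\si),
\]
and
\[
\kappa(\si)=\begin{cases}d(\frac12-\si)&\text{if }\si\leq0,\\ \frac d2(1-\si)&\text{if }0\leq\si\leq1,\\ 0&\text{if }\si\geq1.\end{cases}
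\]

\medskip
{\bf 1.3. Main results.}
We replace the sequence $d_\ell$ by the {\it structural function}
\[
D(u)=\sum_{\nu=0}^\infty\frac{\Phi(u+\nu)}{\nu!}\qquad(\Re u<0).\tag{1.5}
\]
Let $\PP$ be the set of points $p-\nu$, where $p$ is a pole of $\Phi$ and $\nu=0,1,\dots$ This is a discrete subset of a left half-strip. We show in Lemma 2.1 that $D$ is meromorphic on $\CC$, with residue $-d_\ell$ at every integer $\ell\geq0$ outside $\PP$.

\medskip
{\bf Theorem 1.} {\sl Let $F\in\Sh$ with $d\geq1$ and let $\alpha>0$. Let $k\geq-1$ be such that $\PP$ contains no integer larger than $k$. Then for every $s\in\CC$ with $z\notin\PP\cup\ZZ$,
\[
\begin{split}
F(s,\alpha)=\sum_{\ell=0}^kd_\ell T_\ell(s)&+\frac1{2\pi i}\int_\LL D(u)T_u(s)\dd u\\
&+P(s,\alpha)D(z)+R(1-s,\alpha),
\end{split}\tag{1.6}
\]
where $P(s,\alpha)=A(s)a_{-N}e^{-i\pi ds/2}\,\overline{a(n_\alpha)}\,n_\alpha^{s-1}$. Here $\LL$ is any upward path, vertical outside a bounded set, with $\PP$ and $0,\dots,k$ on its left and with $k+1,k+2,\dots$ and $z,z+1,\dots$ on its right. The integrand decays exponentially.}

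\medskip
{\bf Remark 1.1.} Every large $k$ is admissible. If $\Phi$ has no pole at a non-negative integer we may take $k=-1$, and the finite sum disappears. This is the case for holomorphic cusp forms of integral weight, where the poles of $\Phi$ lie in $\frac12+\ZZ$. The poles $s_\ell^*$ of the twist are then displayed by the single term $P(s,\alpha)D(z)$, whose residues agree with \cite[Theorem 3]{KP21}. \qed

\medskip
Theorem 1 gives $H_k$ in closed form. Its first consequence is a bound which is uniform in $k$.

\medskip
{\bf Theorem 2.} {\sl Let $F\in\Sh$ with $d\geq1$, let $\alpha>0$ and let $I$ be a bounded interval. There are $C,t_0>0$ such that
\[
|H_k(s,\alpha)|\leq C^{k+1}k!\,|t|^{C-k}\qquad\text{for all }k\geq0,\ \si\in I,\ |t|\geq t_0.
\]
In particular, for $k=[|t|/(eC)]$ the error in {\rm(1.1)} is $O(e^{-c|t|})$ with some $c>0$.}

\medskip
For fixed $k$ we obtain the exact order.

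\medskip
{\bf Theorem 3.} {\sl Let $F\in\Sh$ with $d\geq1$, $\alpha>0$ and $k\geq-1$. If $d_\ell=0$ for all $\ell>k$, then $H_k\equiv0$. Otherwise let $m$ be the least index $>k$ with $d_m\neq0$. Then for every real $\si$
\[
\mu^\pm(H_k;\si)=\mu_\alpha^\pm(\si)-m,\qquad
\max\big(0,d(\tfrac12-\si)\big)\leq\mu_\alpha^\pm(\si)\leq\kappa(\si).\tag{1.7}
\]
If $\si\notin[0,1]$, then more precisely}
\[
0<\limsup_{t\to\pm\infty}|t|^{m-\kappa(\si)}|H_k(s,\alpha)|<\infty.\tag{1.8}
\]

\medskip
Hence for all $k$ and all $\si$
\[
H_k(s,\alpha)\ll|t|^{\kappa(\si)-k-1+\ep},\tag{1.9}
\]
and $\ep$ may be omitted if $\si\notin[0,1]$. In the range of (1.2) the exponent is $-\frac12-d(\si-s_{k+1})$, which goes from $-\frac12$ to $-\frac32$ across the strip. The case $k=-1$ is the convexity bound for the twist. We do not claim that case as new: such bounds were announced in \cite{KP21}, and a special case is treated in \cite{KP20}.

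Inside the critical strip, too, (1.9) cannot be improved.

\medskip
{\bf Theorem 4.} {\sl For every real $d\geq2$ and every $\alpha>0$ there is an entire $F\in\Sh$ of degree $d$ such that $\mu^\pm(H_k;\si)=\kappa(\si)-k-1$ for all $k\geq-1$ and all real $\si$.}

\medskip
For $k\geq0$, the maximum of $\kappa(\si)-k-1$ on $[s_{k+1},s_k]$ is $\max(-\frac12,\frac{d-3-2k}4)$. Thus {\it if $d<3$, the condition $\si<0$ can be removed from {\rm(1.2)}}, with any $\theta<(3-d)/4$. {\it For each $d\geq3$ there is an $F$ for which it cannot be removed.} For the classical $L$-functions we expect that it can always be removed, in view of our last result.

\medskip
{\bf Theorem 5.} {\sl {\rm(i)} If $F\in\Sh$ has degree $d\geq1$ and $F(\frac12+it)\ll|t|^\ep$, then $H_k(s,\alpha)\ll|t|^{-1/(d+1)+\ep}$ for all $\alpha>0$, $k\geq0$ and $s_{k+1}\leq\si\leq s_k$.

{\rm(ii)} Conversely, let $L\in\Sh$ be entire of positive degree. Suppose that for infinitely many $J$ there is an $\alpha>0$ such that the function $H_0(s,\alpha)$ of $F=L^J$ is $O(1)$ as $|t|\to\infty$ on the line $\si=s_1$. Then $L(\frac12+it)\ll|t|^\ep$.}

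\medskip
{\bf Remark 1.2.} The smoothing argument, the use of (2.1) and the continuation of (1.4) by the binomial expansion are taken from \cite{KP20},\cite{KP21}. Expansions of twists in series of hypergeometric functions go back to \cite{KP99},\cite{KP05}. Lemma A is in the tradition of N\o rlund and Braaksma, and (1.5) is a Fox-Wright series at its singular point; see \cite{Bra},\cite{KaPr},\cite{PaKa}. The new step is to let the index in (1.4) be complex and to integrate over it. \qed

\medskip
{\bf Remark 1.3.} The degree in Theorem 4 need not be an integer, contrary to the degree conjecture when this is stated for $\Sh$. No Euler product is asserted. The existence of such functions is proved below, but it serves only to supply examples and we claim no priority for it. For $d=2$, the abundance of solutions with large $Q$ is due to Hecke \cite{Hec}. The idea of combining a Poincar\'e-type sampling inequality with duality is borrowed from Kulikov, Nazarov and Sodin \cite{KNS}. \qed

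\section{Proof of Theorem 1}

In Sections 2 and 3 we write $u=x+iy$. The letter $C$ denotes constants which may depend on $F$, $\alpha$ and the range of $\si$, but not on $k,\nu,u,t$. We use the formula \cite[(3.3.9)]{PaKa}
\[
\frac1{2\pi i}\int_{(c)}\Gamma(\xi-w)\Gamma(w)\eta^{-w}\dd w=\Gamma(\xi)(1+\eta)^{-\xi}
\qquad(0<c<\Re\xi,\ |\arg\eta|<\pi).\tag{2.1}
\]

\medskip
{\bf 2.1. The structural function.}
Lemma A of the Appendix applies to $\Phi$. Let $b(p)$, $\delta$ and $B$ be as in that lemma, and fix an integer $k_0\geq B+2$. Then $\PP$ lies in $x<k_0$. For $k\geq k_0$ put
\[
b_k(p)=b(p)-\sum_{j<k}b^{(j)}(0)\frac{p^j}{j!},\qquad
\Phi_k(z)=\Phi(z)-\sum_{\ell=0}^kd_\ell\Gamma(z-\ell).
\]
We have $b_k(p)\ll_k\min(|p|^k,|p|^{k-1})$ for $|\arg p|\leq\pi/4$. Moreover
\[
d_{j+1}=b^{(j)}(0),\qquad
\Phi_k(z)=\Gamma(z)\int_0^\infty b_k(p)(1+p)^{-z}\dd p\quad(\Re z>k).\tag{2.2}
\]
Indeed, $\Gamma(z)\int_0^\infty p^j(1+p)^{-z}\dd p=j!\,\Gamma(z-j-1)$, so the second identity holds with $b^{(\ell-1)}(0)$ in place of $d_\ell$ for $\ell\geq1$. Its right hand side is
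\[
\ll_k\Gamma(\Re z-k-1)\qquad(\Re z>k+1),\tag{2.3}
\]
and comparison with (1.3) identifies the coefficients.

\medskip
{\bf Lemma 2.1.} {\sl {\rm(a)} $D$ is meromorphic on $\CC$. Outside $\PP$ it has at most simple poles at $\ell=0,1,\dots$, with residues $-d_\ell$.

{\rm(b)} If $k\geq k_0$, $k<c<k+1$ and $\Re z>c$, then
\[
\Phi_k(z)=\frac1{2\pi i}\int_{(c)}D(u)\Gamma(z-u)\dd u.
\]

{\rm(c)} If $x\geq k_0$ and ${\rm dist}(u,\ZZ)\geq\frac14$, then $|D(u)|\leq C^x|u|^xe^{-3\pi|y|/4}$.

{\rm(d)} Uniformly for bounded $x$, we have $D(u)\ll e^{-2\pi|y|/3}$ as $|y|\to\infty$.}

\medskip
{\it Proof.} For non-integral $a$ with $\Re a<0$,
\[
\sum_{\nu=0}^M\frac{\Gamma(a+\nu)}{\nu!}=\frac{\Gamma(a+M+1)}{a\,M!}\to0\qquad(M\to\infty).
\]
Hence for $k\geq k_0$ and $x<0$
\[
D(u)=\sum_{\nu=0}^\infty\frac{\Phi_k(u+\nu)}{\nu!}.\tag{2.4}
\]
By (2.3) the terms are $\ll\nu^{x-k-2}$ for large $\nu$, uniformly in $y$. So (2.4) continues $D$ to $x<k+1$. Together with Stirling's formula, it also shows that $D$ is bounded when $x$ is bounded and $|y|$ is large. At an integer $m\leq k$ outside $\PP$ the pole is at most simple, with residue
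\[
-\sum_{\max(m,0)\leq\ell\leq k}d_\ell\sum_{\nu=0}^{\ell-m}\frac{(-1)^{\ell-m-\nu}}{\nu!\,(\ell-m-\nu)!}.
\]
This equals $-d_m$ if $m\geq0$ and $0$ otherwise, proving (a).

Let $k<x<k+1$. Insert (2.2) into (2.4) and use
\[
\sum_{\nu\geq0}\frac{\Gamma(u+\nu)}{\nu!}(1+p)^{-u-\nu}=\Gamma(u)p^{-u}.
\]
The same identity with $x$ in place of $u$ justifies the interchange, and we get
\[
D(u)=\Gamma(u)\int_0^\infty b_k(p)p^{-u}\dd p.\tag{2.5}
\]
Now (b) follows from (2.1), (2.2) and Fubini's theorem.

Turn the ray in (2.5) to $\arg p=\vartheta$, where $|\vartheta|=\pi/4$ and $\vartheta y\leq0$, and split it at $p_0=\frac\delta2e^{i\vartheta}$. This gives
\[
\frac{D(u)}{\Gamma(u)}=\sum_{j\geq0}\frac{b^{(j)}(0)}{j!}\frac{p_0^{j+1-u}}{j+1-u}
+\int_{p_0}^{\infty e^{i\vartheta}}b(p)p^{-u}\dd p,
\]
a formula which no longer involves $k$. Since $b^{(j)}(0)/j!\ll\delta^{-j}$, the right hand side is $\ll C^xe^{-\pi|y|/4}$ under the hypotheses of (c). Also $\Gamma(u)\ll|u|^xe^{-\pi|y|/2}$ for $x\geq1$, and (c) follows.

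For (d), let $X$ be large and consider
\[
D(u)\exp\Big(-\frac{7\pi i}{20}\frac{(u+X)^2}{k_0+X}\Big)
\]
on the half-strip $-X\leq x\leq k_0$, $y\geq y_0$. By (c) it is bounded on the boundary, and it is $O(e^{\pi y})$ inside. By the Phragm\'en-Lindel\"of theorem it is bounded, that is,
\[
D(u)\ll_X\exp\Big(-\frac{7\pi}{10}\frac{x+X}{k_0+X}\,y\Big).
\]
Since $7/10>2/3$ and $X$ is arbitrary, this and (c) give (d) for $y>0$. The case $y<0$ is symmetric. \qed

\medskip
{\bf 2.2. The dual functions.}
For $0\leq\lambda\leq1$ write $\eta=(1-i\lambda)\eta_{j,n}$ and
\[
Z_\lambda(s,\rho)=\sum_{j=-N}^Na_je^{i\pi d\omega_js}\sum_{n=1}^\infty\frac{\overline{a(n)}}{n^{1-s}}(1+\eta)^\rho\qquad(\si<0).
\]
Thus $\oF_u(1-s,\alpha)=Z_0(s,u-z)$.

\medskip
{\bf Lemma 2.2.} {\sl The function $Z_\lambda$ is entire in $(s,\rho)$ and has the following properties.

{\rm(a)} For bounded $\si$ and all $t$ and $u$,
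\[
|\oF_u(1-s,\alpha)|\leq C^{1+|x|}(2+|t|+|u|)^Ce^{\frac\pi2(|y+\tau|+|y|)}.
\]

{\rm(b)} For bounded $s$ and $\Re\rho$ we have $Z_\lambda(s,\rho)\ll(1+|\rho|)^Ce^{\pi|\Im\rho|}$. This is uniform in $\lambda$ if $\Re\rho\geq0$.

{\rm(c)} If $\Re\rho>0$, then $Z_\lambda(s,\rho)\to Z_0(s,\rho)$ as $\lambda\to0$. If $\lambda>0$, then $A(s)Z_\lambda(s,0)=A(s)Z_0(s,0)+P(s,\alpha)$.

{\rm(d)} $\oF_{u+1}(1-s,\alpha)=\oF_u(1-s,\alpha)+in_\alpha^{1/d}\,\oF_{u+1}(1-s+\frac1d,\alpha)$.}

\medskip
{\it Proof.} Fix $M\geq1$ and let $E(\eta,\rho)=(1+\eta)^\rho-\sum_{\nu<M}\binom\rho\nu\eta^\nu$. Outside a finite set of $n$, independent of $\lambda$, we have $|\eta|\leq\frac12$ and
\[
E(\eta,\rho)=M\binom\rho M\eta^M\int_0^1(1-v)^{M-1}(1+v\eta)^{\rho-M}\dd v.\tag{2.6}
\]
Summing the polynomial part over $j$ and $n$ gives
\[
\begin{split}
Z_\lambda(s,\rho)={}&\sum_{\nu<M}\binom\rho\nu\big((i+\lambda)n_\alpha^{1/d}\big)^\nu G\Big(s-\frac\nu d\Big)\\
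&+\sum_ja_je^{i\pi d\omega_js}\sum_n\frac{\overline{a(n)}}{n^{1-s}}E(\eta,\rho).
\end{split}\tag{2.7}
\]
By (2.6) the last series converges locally uniformly for $\si<M/d$, and uniformly in $\lambda$. Since $G$ is entire and $M$ is arbitrary, $Z_\lambda$ is entire. Estimating (2.7) term by term gives (b). Everything in (2.7) is continuous in $\lambda\in[0,1]$, except possibly the power $(1+\eta)^\rho$ with $j=-N$ and $n=n_\alpha$. That power equals $(i\lambda)^\rho$ for $\lambda>0$, and (c) follows.

For (a) take $\lambda=0$ and $\rho=u-z$, so that $\Im\rho=y+\tau$. Each argument $\vartheta=\arg(1+v\eta_{j,n})$ which occurs lies in $[0,\pi(\frac12-\omega_j)]$, and the polynomial terms correspond to $\vartheta=0$. Hence $|\pi\omega_j+\vartheta|\leq\pi/2$. Up to a bounded factor, the exponential factor in the corresponding term is
\[
e^{-\pi\omega_j\tau-\vartheta(y+\tau)}=e^{-(\pi\omega_j+\vartheta)(y+\tau)+\pi\omega_jy}\leq e^{\frac\pi2(|y+\tau|+|y|)}.
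\]
The non-zero moduli $|1+v\eta_{j,n}|$ which occur are bounded above and below, so they contribute $C^{1+|x|}$. Finally $G(s)\ll(2+|t|)^Ce^{\pi|\tau|/2}$ and $|\tau|\leq|y+\tau|+|y|$. This proves (a).

For $\si<0$, (d) follows from $(1+\eta)^{\rho+1}=(1+\eta)^\rho+\eta(1+\eta)^\rho$, because replacing $s$ by $s-1/d$ replaces $z$ by $z+1$. It extends to all $s$ by continuation. \qed

\medskip
{\bf 2.3. The functional equation.}
The exponential decay in (1.6) follows from Lemmas 2.1(d) and 2.2(b). By Lemma 2.1(a), moving $\LL$ to the right across $u=k+1$ produces the term $d_{k+1}T_{k+1}(s)$. So we may assume $k\geq k_0$. Let $k<c<k+1$.

For $0<\lambda\leq1$ put $\zeta=2\pi\alpha(i+\lambda)$ and consider the entire function
\[
F^\lambda(s)=\sum_{n=1}^\infty\frac{a(n)}{n^s}e^{-\zeta n^{1/d}}.
\]
Suppose first that $\si<-1$ and $\Re z>k+2$. Mellin inversion and a shift of the line of integration give
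\[
F^\lambda(s)=R^\lambda(s)+\frac1{2\pi i}\int_{(1/2)}F\Big(s+\frac wd\Big)\Gamma(w)\zeta^{-w}\dd w,\tag{2.8}
\]
where $R^\lambda(s)$ is $R(1-s,\alpha)$ with $\zeta$ in place of $2\pi i\alpha$. By the functional equation of $F$, the last term equals
\[
A(s)\sum_ja_je^{i\pi d\omega_js}\sum_n\frac{\overline{a(n)}}{n^{1-s}}\,
\frac1{2\pi i}\int_{(1/2)}\Phi(z-w)\Gamma(w)\eta^{-w}\dd w,
\]
where $|\arg\eta|\leq\pi-\arctan\lambda$.

Now insert Lemma 2.1(b), with $z-w$ in place of $z$. Write $v=\Im w$. Apart from powers of $1+|y|+|v|$, we have
\[
D(u)\Gamma(z-u-w)\Gamma(w)\eta^{-w}\ll n^{1/(2d)}e^{-\pi|y|/6-|v|\arctan\lambda}.
\]
So everything converges absolutely, and we may integrate first in $w$ by means of (2.1). We obtain
\[
\begin{split}
\frac{F^\lambda(s)-R^\lambda(s)}{A(s)}={}&\sum_{\ell=0}^kd_\ell\Gamma(z-\ell)Z_\lambda(s,\ell-z)\\
&+\frac1{2\pi i}\int_\LL D(u)\Gamma(z-u)Z_\lambda(s,u-z)\dd u
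\end{split}\tag{2.9}
\]
with $\LL=(c)$.

A path $\LL$ as in Theorem 1 exists whenever $z\notin\PP\cup\ZZ$. The integral does not depend on the choice of path and is holomorphic in $s$. Hence (2.9) holds for all such $s$. Choosing $c$ with $c-\Re z\notin\ZZ$ and straightening $\LL$, we can write the last term of (2.9) as
\[
\begin{split}
&\frac1{2\pi i}\int_{(c)}D(u)\Gamma(z-u)Z_\lambda(s,u-z)\dd u\\
&\qquad+\sum_{0\leq\nu<c-\Re z}\frac{(-1)^\nu}{\nu!}D(z+\nu)Z_\lambda(s,\nu).
\end{split}\tag{2.10}
\]
The same transformation is valid for $\lambda=0$.

Finally take $\si>1$, so that $\Re z<0$, and let $\lambda\to0$. Then $F^\lambda(s)\to F(s,\alpha)$ and $R^\lambda(s)\to R(1-s,\alpha)$. In the finite sum of (2.9) and in (2.10), the second argument of $Z_\lambda$ has positive real part, except in the term $\nu=0$. By Lemma 2.2(b),(c) and dominated convergence we may pass to the limit, and the term $\nu=0$ supplies the additional summand $P(s,\alpha)D(z)$. This proves (1.6) for $\si>1$. The general case follows by analytic continuation. \qed

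\section{Proof of Theorems 2 and 3}

{\bf 3.1. Uniform estimates.}
Each $T_\ell(s)$ has polynomial growth for $\si\in I$, by Lemma 2.2(a). It therefore suffices to prove Theorem 2 for large $k$. By Theorem 1, $H_k-P(s,\alpha)D(z)$ is $A(s)$ times (2.10) with $\lambda=0$. Choose $c\in\{k+\frac14,k+\frac34\}$ with ${\rm dist}(c-\Re z,\ZZ)\geq\frac14$.

On the line $x=c$ we have, for $1\leq j\leq k$,
\[
|z-u+k-j|\gg j+|y+\tau|\geq\frac jk(k+|y+\tau|).
\]
Dividing $\Gamma(z-u+k)$ by the product of these factors, we get
\[
|\Gamma(z-u)|\leq C^k(k+|y+\tau|)^{C-k}e^{-\frac\pi2|y+\tau|}.
\]
Also $|\tau|\leq(k+|y+\tau|)(1+|y|/k)$. Hence Lemmas 2.1(c) and 2.2(a) give
\[
|D(u)T_u(s)|\leq C^k|t|^C\Big(\frac k{|\tau|}\Big)^k\Big(1+\frac{|y|}k\Big)^{2k+C}e^{-\pi|y|/4}.
\]
Since $(1+|y|/k)^{3k}\leq12^{3k}e^{|y|/4}$, the integral in (2.10) contributes at most $C^kk!\,|t|^{C-k}$.

By Lemma 2.1(c),(d) and Lemma 2.2(a), for $|t|\geq t_0$ and all $\nu\geq0$,
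\[
|D(z+\nu)Z_0(s,\nu)|\leq C^{\nu+1}(\nu+|\tau|)^{\nu+C}e^{-\pi|\tau|/6}.
\]
Moreover $P(s,\alpha)D(z)\ll e^{-\pi|\tau|/6}$. We have $(\nu+|\tau|)^\nu/\nu!\leq4^\nu e^{(\nu+|\tau|)/4}$ and $\pi/6>1/2$. So these terms contribute at most
\[
C^k|t|^Ce^{-|\tau|/4}\leq(4C)^kk!\,|t|^C|\tau|^{-k},
\]
and Theorem 2 follows. \qed

\medskip
{\bf 3.2. Growth of the dual functions.}
Fix a sign and let $t\to\pm\infty$ accordingly. Put
\[
f_\ell(s)=e^{\pm i\pi ds/2}\,\oF_\ell(1-s,\alpha),\qquad\varphi_\ell(\si)=\mu^\pm(f_\ell;\si).
\]
By Stirling's formula and Lemma 2.2(d),
\begin{gather*}
|T_\ell(s)|\asymp|t|^{d(\frac12-\si)-\ell}|f_\ell(s)|,\tag{3.1}\\
f_{\ell+1}(s)=f_\ell(s)\mp n_\alpha^{1/d}f_{\ell+1}(s-1/d).\tag{3.2}
\end{gather*}

\medskip
{\bf Lemma 3.1.} {\sl If $\si<0$, then $0<\limsup|f_\ell(s)|<\infty$. The function $\varphi=\varphi_\ell$ is convex, non-negative, non-decreasing and independent of $\ell$.}

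\medskip
{\it Proof.} For fixed $\si<0$, (1.4) gives
\[
f_\ell(s)=\sum_{j,n}c_{j,n}\,r_{j,n}^{idt}\exp\big(-dt(\pi\omega_j+\vartheta_{j,n}\pm\tfrac\pi2)\big).
\]
Here $r_{j,n}=n^{1/d}|1+\eta_{j,n}|$, $\vartheta_{j,n}=\arg(1+\eta_{j,n})$, and the pair $(-N,n_\alpha)$ is omitted. We have $\sum|c_{j,n}|<\infty$, and $c_{j,n}\neq0$ whenever $a_ja(n)\neq0$.

Each exponential factor either equals 1 or decreases to 0. For the upper sign it equals 1 exactly when $j=-N$ and $n>n_\alpha$, and then $r_{j,n}=n^{1/d}-n_\alpha^{1/d}$. For the lower sign it equals 1 exactly when $j=N$, or when $j=-N$ and $n<n_\alpha$. Then $r_{j,n}$ is $n_\alpha^{1/d}+n^{1/d}$ or $n_\alpha^{1/d}-n^{1/d}$, respectively. In both cases the surviving $r_{j,n}$ are distinct. Infinitely many $a(n)$ are non-zero, since $F$ is unbounded on the line $\si=-1$. Hence $f_\ell$ is bounded and has positive mean square in $t$, which proves the first assertion.

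By the Phragm\'en-Lindel\"of theorem $\varphi_\ell$ is convex. As it vanishes for $\si<0$, it is non-negative and non-decreasing. So (3.2) gives $\varphi_\ell\leq\varphi_{\ell+1}$. Iterating (3.2) $J>d\si$ times, we get
\[
f_{\ell+1}(s)=\sum_{0\leq j<J}(\mp n_\alpha^{1/d})^jf_\ell(s-j/d)+O(1),
\]
whence $\varphi_{\ell+1}\leq\varphi_\ell$. \qed

\medskip
{\bf 3.3. Proof of Theorem 3.}
If $d_\ell=0$ for all $\ell>k$, then $b$ is a polynomial by (2.2). Thus $D\equiv0$ by (2.5), and Theorem 1 gives $H_k=H_K\equiv0$ for large $K$.

Otherwise write $H_k=\sum_{\ell=m}^Kd_\ell T_\ell+H_K$, with $K$ large in terms of $m$ and $\si$. By Theorem 2, (3.1) and Lemma 3.1,
\[
H_k(s,\alpha)=d_mT_m(s)+O\big(|t|^{\varphi(\si)+d(\frac12-\si)-m-1+\ep}\big).\tag{3.3}
\]
Hence $\mu^\pm(H_k;\si)=\varphi(\si)+d(\frac12-\si)-m$. For $k=-1$ we have $m=0$, so
\[
\mu_\alpha^\pm(\si)=\varphi(\si)+d(\tfrac12-\si).\tag{3.4}
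\]
This proves the identity in (1.7).

For $\si>1$, the function $H_{-1}=F(s,\alpha)+o(1)$ is bounded and does not tend to 0. Thus $\varphi(\si)=d(\si-\frac12)$ for $\si\geq1$, while $\varphi(\si)=0$ for $\si\leq0$. The inequalities in (1.7) follow by convexity.

For $\si<0$, (1.8) follows from (3.1), (3.3) and Lemma 3.1. For $\si>1$ we have $\varphi(\si-1/d)<\varphi(\si)$, so (3.2) gives $f_m=f_0+o(|t|^{\varphi(\si)})$. Moreover $d_0T_0=F(s,\alpha)+o(1)$ by (3.3) with $k=-1$. Now (1.8) follows again from (3.1) and (3.3). \qed

\section{Proof of Theorems 4 and 5}

{\bf 4.1. A space of $L$-functions.}
Let $d\geq2$ and $\beta=[d]$. We take $\omega=1$ and
\[
\gamma(s)=Q^s\Gamma(ds/2+\mu),\qquad2\mu=\beta+1-d/2>0,
\]
with $Q$ large. Then $\Phi(z)$ is a constant multiple of $2^z\Gamma(\frac{z+1/2+\beta}2)\Gamma(\frac{z+1/2-\beta}2)$, so $\Phi(z+2)=((z+\frac12)^2-\beta^2)\Phi(z)$. Inserting (1.3) we find
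\[
2(\ell+1)d_{\ell+1}=\big(\beta^2-(\ell+\tfrac12)^2\big)d_\ell.
\]
Hence no $d_\ell$ vanishes. By Theorem 3, it is enough to find an entire $F\in\Sh$ with this $\gamma$-factor and with $\mu_\alpha^\pm=\kappa$ on $[0,1]$.

For a function $W$ on $(0,\infty)$, let $\widetilde W$ be its Mellin transform and put
\[
\|W\|^2=\int_0^\infty x|W(x)|^2\dd x,\qquad\|W\|_*^2=\sum_{n\geq1}n|W(n)|^2.
\]
Let $\mathcal W$ be the real span of the functions
\[
W(x)=\frac1{2\pi i}\int_{(2)}\gamma(s)\big(cv^{-s}-\overline cv^{s-1}\big)x^{-s}\dd s\qquad(c\in\CC,\ v>0).\tag{4.1}
\]
These are smooth and decay rapidly at infinity. Let $\mathcal V$ be the real Hilbert space of complex sequences $a(n)$, with squared norm $\sum|a(n)|^2/n<\infty$, such that
\[
\Re\sum_na(n)W(n)=0\qquad\text{for all }W\in\mathcal W.
\]

\medskip
{\bf Lemma 4.1.} {\sl If $0\neq a\in\mathcal V$, then $F(s)=\sum a(n)n^{-s}$ is entire and belongs to $\Sh$, with $\gamma$-factor $\gamma(s)$ and $\omega=1$.}

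\medskip
{\it Proof.} The series converges absolutely for $\si>1$, by Cauchy's inequality. Let
\[
\Theta(v)=\frac1{2\pi i}\int_{(2)}\gamma(s)F(s)v^{-s}\dd s.
\]
This decays faster than any power of $v$ as $v\to\infty$. Testing against (4.1) with $c=1$ and $c=i$ gives $\Theta(v)=v^{-1}\overline{\Theta(1/v)}$. Therefore
\[
\Lambda(s):=\gamma(s)F(s)=\int_1^\infty\big(\Theta(v)v^s+\overline{\Theta(v)}v^{1-s}\big)\frac{\dd v}v.
\]
So $\Lambda$ is entire, is bounded on vertical strips and satisfies $\Lambda(s)=\overline\Lambda(1-s)$. Since $\Lambda(s)\ll|\gamma(s)|$ for $\si\geq2$, it has finite order, and so has $F=\Lambda/\gamma$. \qed

\medskip
{\bf 4.2. Large values of the twist.}
Fix a smooth $g\not\equiv0$ supported in $[1,2]$. For real $T$ put
\[
X=Q^{1/2}|T|^{d/2},\qquad U(x)=U_T(x)=X^{-1}g(x/X)\,x^{-iT}e(-\alpha x^{1/d}).
\]

\medskip
{\bf Lemma 4.2.} {\sl If $Q$ is large enough and $|T|\geq T_0(Q,\alpha)$, then $\|U-W\|_*\gg1$ for all $W\in\mathcal W$.}

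\medskip
{\it Proof.} Unless otherwise indicated, implied constants depend only on $d$ and $g$. We have $\widetilde W=\gamma\chi$ for $\si\geq0$, where $\overline\chi(1-s)=-\chi(s)$. Hence $|\chi(it)|=|\chi(1+it)|$. Since $\mu>0$,
\[
|\gamma(it)|\ll Q^{-1}(1+|t|)^{-d/2}|\gamma(1+it)|.
\]
By Plancherel's theorem and $d\geq2$ we deduce
\[
\|W'\|^2\leq\int_{-\infty}^\infty(1+|t|)^d|\widetilde W(it)|^2\dd t\ll Q^{-2}\|W\|^2.\tag{4.2}
\]

Next, $X^{1/d}\ll_Q|T|^{1/2}$. So for large $|T|$
\[
\|U\|\asymp1,\qquad\|U'\|\ll|T|/X\leq Q^{-1/2},\qquad\int_0^\infty|U|^2\frac{\dd x}x\asymp X^{-2}.
\]
For $|t|\leq|T|/2$, integrating by parts $J$ times gives $\widetilde U(it)\ll_{J,Q,\alpha}X^{-1}|T|^{-J/2}$. Using Plancherel's theorem for the remaining $t$, we obtain for $|T|\geq T_0$
\[
\int_{-\infty}^\infty(1+|t|)^{-d}|\widetilde U(it)|^2\dd t\ll|T|^{-d}X^{-2}=QX^{-4}.\tag{4.3}
\]

Let $Y=U-W$. We split $\int|U|^2\dd x/x$ into two parts. To the first we apply Cauchy's inequality, and to the second Parseval's formula with (4.2) and (4.3). This gives
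\[
X^{-2}\ll\Big|\int_0^\infty Y\overline U\frac{\dd x}x\Big|+\Big|\int_0^\infty W\overline U\frac{\dd x}x\Big|
\ll X^{-2}\big(\|Y\|+Q^{-1/2}\|W\|\big).
\]
As $\|W\|\ll1+\|Y\|$, it follows that $\|Y\|\gg1$ when $Q$ is large. Consequently
\[
\|Y'\|\leq\|U'\|+\|W'\|\ll Q^{-1/2}\|Y\|.
\]
For large $Q$, Lemma B now gives $\|Y\|_*\gg\|Y\|\gg1$. \qed

\medskip
Fix such a $Q$. By Hilbert space duality, the norm on $\mathcal V$ of the functional $a\mapsto\Re\sum a(n)U_T(n)$ equals $\inf_{W\in\mathcal W}\|U_T-W\|_*$, which is $\gg1$. By the Banach-Steinhaus theorem, for each sign the set of $a\in\mathcal V$ with
\[
\limsup_{T\to\pm\infty}\ \log|T|\,\Big|\sum_na(n)U_T(n)\Big|=\infty\tag{4.4}
\]
is residual. Choose $a$ in both sets, and let $F$ be given by Lemma 4.1.

Since $s_0\leq3/4$, the twist is holomorphic for $\si\geq7/8$. It equals $H_{-1}$, because $F$ is entire, and it has polynomial growth by Section 3. The rapid decay of $\widetilde g$ therefore gives, as $T\to\pm\infty$,
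\[
\sum_na(n)U_T(n)=\frac1{2\pi i}\int_{(7/8)}F(s+iT,\alpha)\widetilde g(s)X^{s-1}\dd s
\ll|T|^{\mu_\alpha^\pm(7/8)-d/16+\ep}.
\]
By (4.4), $\mu_\alpha^\pm(7/8)\geq d/16=\kappa(7/8)$. Thus the convex function $\mu_\alpha^\pm$ meets its chord over $[0,1]$ at an interior point, and so coincides with it. Theorem 4 follows. \qed

\medskip
{\bf 4.3. Proof of Theorem 5.}
(i) By convexity, $F(s)\ll|t|^\ep$ for $\si\geq\frac12$. Let $0<\delta<\frac12$. On the line $\Re w=-\frac12-\delta$ we have $\Gamma(w)\zeta^{-w}\ll(1+|w|)^{-1-\delta}$, uniformly in $\lambda$. Move the Mellin integral for $F^\lambda(s)$ to this line and let $\lambda\to0$. For $s_0+\frac\delta d<\si<1+\frac1{2d}$ we obtain
\[
H_{-1}(s,\alpha)=F(s)+\frac1{2\pi i}\int_{(-\frac12-\delta)}F\Big(s+\frac wd\Big)\Gamma(w)(2\pi i\alpha)^{-w}\dd w,
\]
first when also $\si>1$, and then by continuation. The right hand side is $\ll|t|^\ep$. Letting $\delta\to0$ we get $\mu_\alpha^\pm(s_0)=0$, that is, $\varphi(s_0)=\frac12$.

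By convexity, $\varphi(s_1)\leq s_1/(2s_0)$. The function $\mu_\alpha^\pm$ is non-increasing, being convex and zero for $\si\geq1$. So for $k\geq0$ and $\si\geq s_{k+1}$, (1.7) and (3.4) give
\[
\mu^\pm(H_k;\si)\leq\mu_\alpha^\pm(s_{k+1})-k-1=\varphi(s_{k+1})-\frac12\leq\frac{s_1}{2s_0}-\frac12=-\frac1{d+1}.
\]

(ii) Let $F=L^J$, so that $d=Jd_L$, $\theta_F=\theta_L$ and $h_F=h_L^J$. Put $\xi=\frac12-i\theta_F-s$, so that $z=d\xi+\frac12$. By (1.3) and Stirling's formula, the coefficient of $1/\xi$ in the expansion of $\log h_F(s)$ is $(d_1/d_0-\frac1{24})/d$. Hence $d_1/d_0=\frac1{24}+cJ^2$, with $c$ depending only on $L$. In particular, $d_1\neq0$ for all $J$ with at most one exception.

For infinitely many $J$, the hypothesis and (1.7) therefore give $\mu_\alpha^\pm(s_1)\leq1$. As $F$ is entire, this means that $F(s,\alpha)\ll|t|^{1+\ep}$ for $\si\geq s_1$. We now undo the twist, by applying the argument of (i) to $F(s,\alpha)$ with $\overline\zeta$ in place of $\zeta$. This gives
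\[
\begin{split}
F(s)=F(s,\alpha)&+2\pi i\alpha F\Big(s-\frac1d,\alpha\Big)\\
&+\frac1{2\pi i}\int_{(-7/4)}F\Big(s+\frac wd,\alpha\Big)\Gamma(w)(-2\pi i\alpha)^{-w}\dd w,
\end{split}
\]
first for large $\si$ and then, by continuation, for $\si>s_0+\frac7{4d}$. Here $\Gamma(w)(-2\pi i\alpha)^{-w}\ll(1+|w|)^{-9/4}$. Hence $F(s)\ll|t|^2$ on the line $\si=\frac12+\frac5{2d}$, that is, $L(s)\ll|t|^{2/J}$ there. Let $J\to\infty$ and use the continuity of the Lindel\"of function of $L$. \qed

\section{Appendix}

We prove the two auxiliary lemmas used above.

\medskip
{\bf Lemma A.} {\sl Let $\Phi(z)=e^{c_1z+c_2}\prod_j\Gamma(\alpha_jz+\beta_j)$ be a finite product with $\alpha_j>0$, and suppose that $\Phi(z)/\Gamma(z)\to d_0\neq0$ as $z\to+\infty$. Then there are $\delta,B>0$ and a function $b(p)$, holomorphic and $\ll(1+|p|)^B$ on $\Omega_\delta=\{|p|\leq\delta\}\cup\{|\arg p|\leq\pi/4\}$, such that}
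\[
\Phi(z)=\Gamma(z)\Big(d_0+\int_0^\infty b(p)(1+p)^{-z}\dd p\Big)\qquad(\Re z>B+1).
\]

\medskip
{\it Proof.} Let
\[
\psi(w,a)=\frac{e^{-aw}}{1-e^{-w}}-\frac1w+a-\frac12,
\]
which vanishes at $w=0$. For large real $\xi$ we have Binet's formula in the form
\[
\log\Gamma(\xi+a)=(\xi+a-\tfrac12)\log\xi-\xi+\tfrac12\log2\pi+\int_0^\infty\psi(w,a)e^{-\xi w}\frac{\dd w}w;
\]
compare the proof of \cite[Lemma D]{KP21}. Indeed, the two sides have the same second derivative, and their difference tends to 0 as $\xi\to\infty$.

Apply this to each factor of $\Phi(z)/\Gamma(z)$. By hypothesis the elementary terms add up to a constant, so
\[
\frac{\Phi(z)}{\Gamma(z)}=d_0\exp\int_0^\infty l(w)e^{-zw}\dd w,\qquad
l(w)=\frac1w\Big(\sum_j\psi\Big(\frac w{\alpha_j},\beta_j\Big)-\psi(w,0)\Big).
\]
For small $\delta<\frac12$ and some $M$, the function $l$ is holomorphic on the star-shaped set $\Omega_{2\delta}$ and satisfies $|l(w)|\leq Me^{M|w|}$ there. Its convolution powers, taken along segments from 0, are holomorphic on the same set, and by induction
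\[
|l^{*n}(w)|\leq\frac{M^n|w|^{n-1}}{(n-1)!}e^{M|w|}.
\]
Hence $K(w)=d_0\sum_{n\geq1}l^{*n}(w)/n!$ is holomorphic and $\ll e^{2M|w|}$ on $\Omega_{2\delta}$. For large real $z$,
\[
\frac{\Phi(z)}{\Gamma(z)}=d_0+\int_0^\infty K(w)e^{-zw}\dd w.
\]
The formula $\log(1+p)=\int_0^1(p^{-1}+v)^{-1}\dd v$ shows that $\log(1+p)$ maps $\Omega_\delta$ into $\Omega_{2\delta}$. The lemma follows, by analytic continuation in $z$, with $b(p)=K(\log(1+p))/(1+p)$ and $B=2M$. \qed

\medskip
{\bf Lemma B.} {\sl With the norms of Section 4.1, every $Y\in C^1(0,\infty)$ satisfies $\|Y\|\ll\|Y\|_*+\|Y'\|$, with an absolute constant.}

\medskip
{\it Proof.} For $n\leq x\leq n+1$ we have $|Y(x)-Y(n)|^2\leq\int_n^{n+1}|Y'|^2$. For $0<x\leq1$ we have $|Y(x)-Y(1)|^2\leq\|Y'\|^2\log(1/x)$. Multiply by $x$ and integrate. \qed

\end{document}
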